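# Quadratic growth of the heights of Padé approximants to cubic and other Riccati functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Padé approximants to a binomial function have logarithmic height $O(n)$, and this is the basis of the hypergeometric method in Diophantine approximation. For quadratic functions Bombieri and Cohen showed that the height is in general of order $n^2$. Their argument takes place in a Jacobian and does not apply to rational approximation in higher degree.

We prove quadratic growth for all cubic functions, and more generally for all algebraic solutions of Riccati equations, provided that the function field is not binomial and the expansion point lies outside a set of bounded height. The least height of an approximation of degree less than $n$ and order $2n-k$ is shown to be of exact order $n^2/k$. The role of the Néron–Tate height is taken over by the height associated with the log canonical divisor of the curve.

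## 1 Introduction

Let $f$ be an algebraic function over $\overline{\mathbb Q}(z)$ of degree $d\ge2$, expanded at an algebraic point $z=\alpha$. The Padé problem asks for polynomials $P,Q$ of degree less than $n$ such that

$$Q(z)f(z)-P(z)=O\big((z-\alpha)^{2n-k}\big).\tag{1.1}$$

There are $k$ more unknowns than equations, and $k=1$ gives the diagonal Padé approximants. Siegel's lemma produces a solution of logarithmic height $O(n^2/k)$. For $f=z^{1/d}$ there are explicit solutions of height $O(n)$ even when $k=1$, and the effective irrationality measures of Thue, Siegel and Baker depend on them. It is a basic question whether other algebraic functions allow a similar gain over Siegel's lemma.

Bombieri and Cohen [5] studied this question for approximations that involve all the powers $1,f,\dots,f^{d-1}$. Such an approximation is a function on the curve of $f$ whose divisor is almost completely known. It gives a relation in the Jacobian, and the Néron–Tate height then yields a lower bound. For $d=2$ this is the problem (1.1), and the convergents have height of order $n^2$ unless a certain divisor class is torsion. Shorter proofs and refinements for square roots are due to Zannier [14], see also [12].

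For $d\ge3$ the function $Qf-P$ has about $(d-2)n$ uncontrolled zeros on the other sheets, and the relation in the Jacobian no longer gives a quadratic bound. Some special cubic series have explicit continued fractions, see Badziahin [2]. We know of no earlier proof of quadratic growth for a general cubic function.

We treat the functions that satisfy a Riccati equation. These include all functions of degree three and all roots of rational functions. We compute the height of the space of solutions of (1.1), one place at a time, from a Hankel matrix. The main term comes from the places at which the expansion point is close to a ramification point. The difficulty is to exclude cancellation, and in particular a large common divisor of the minors. For this we prove a zero estimate that is quantitative at every place.

Several ingredients are classical. The Riccati Wronskian was used by Kolchin [10] and Osgood [13] to bound the order in (1.1). Our $p$-adic estimate for a derivative is the simplest case of the bounds of Dwork and Robba [9]. Differentiating one approximation to obtain others goes back to Siegel and Shidlovsky, and we use divided derivatives as in Chudnovsky and Chudnovsky [7].

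## 2 Statement of results

### 2.1 Riccati functions and spaces of approximations

Let $X$ be the smooth projective curve with function field $\overline{\mathbb Q}(z,f)$. Let $p_1,\dots,p_r$ be the ramification points of $z:X\to\mathbb P^1$, with indices $e_1,\dots,e_r$, and put $D=p_1+\dots+p_r$.

**Definition 2.1.** We call $f$ a *Riccati function* if

$$f'=r_0+r_1f+r_2f^2\qquad\text{with } r_0,r_1,r_2\in\overline{\mathbb Q}(z).\tag{2.1}$$

We call the field of $f$ *binomial* if it equals $\overline{\mathbb Q}(t^{1/d})$ for a Möbius transform $t$ of $z$.

If $d\le3$ then $1,f,f^2$ span the field over $\overline{\mathbb Q}(z)$, so (2.1) always holds. If $d=2$ we choose an equation with $r_2=0$.

The divisor $K_X+D$ has degree $2g(X)-2+r$. By the Riemann–Hurwitz formula this is positive unless $g(X)=0$ and $r=2$, that is, unless the field is binomial.

Heights are absolute and logarithmic, with the Euclidean norm at the infinite places. The height $h(P,Q)$ is that of the joint coefficient vector, and the height of a subspace is that of its Plücker vector. We fix a Weil height $h_{K_X+D}$ on $X$.

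Let $a\in X(\overline{\mathbb Q})$ and $\alpha=z(a)$. We always assume that $\alpha$ avoids a fixed finite set $B$, which contains $\infty$, the branch values, and the values of $z$ at the poles of $f,r_0,r_1,r_2$. Put

$$V(n,\mu)=\{(P,Q)\in\overline{\mathbb Q}[z]^2:\ \deg P,\deg Q<n,\ \operatorname{ord}_a(Qf-P)\ge\mu\}.$$

The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $a$, $n$ or $k$, and neither do the constants in $O(\cdot)$. Dependence on $a$ is always indicated.

**Theorem 2.2.** *Let $f$ be a Riccati function. There is an integer $k_0$, independent of $a$, such that for $n\ge n_0(a)$ and $k_0\le k\le n/2$ the space $V(n,2n-k)$ has dimension $k$, and*

$$h\big(V(n,2n-k)\big)=n^2\,h_{K_X+D}(a)+O\big(n^2+kn\,h(\alpha)\big).\tag{2.2}$$

The proof is in Section 3. It depends on a local estimate that is proved in Section 5.

### 2.2 Heights of individual approximations

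Our main result is that Siegel's lemma cannot be improved by more than a constant factor.

**Theorem 2.3.** *Let $f$ be a Riccati function whose field is not binomial. There are $c,C>0$ such that the following hold whenever $h(\alpha)\ge C$, $n\ge n_0(a)$ and $1\le k\le cn$.*

*(a) Every nonzero $(P,Q)\in V(n,2n-k)$ satisfies $h(P,Q)\ge c\,h(\alpha)\,n^2/k$.*

*(b) Some nonzero $(P,Q)\in V(n,2n-k)$ satisfies $h(P,Q)\le C\,h(\alpha)\,n^2/k$.*

The proof is in Section 4. By Northcott's theorem, the condition $h(\alpha)\ge C$ excludes only finitely many points of any given degree.

**Corollary 2.4.** *Let $f$ and $a$ be as in Theorem 2.3, and let $P_n/Q_n$ be the diagonal Padé approximant $[n/n]$ at $a$, in lowest terms. For all large $n$,*

$$c\,h(\alpha)\,n^2\le h(P_n,Q_n)\le C\,h(\alpha)\,n^2.$$

*This applies in particular to every cubic function whose field is not $\overline{\mathbb Q}(t^{1/3})$ for a Möbius transform $t$ of $z$.*

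*Proof.* Every nonzero element of $V(n+1,2n+1)$ has the form $S\cdot(P_n,Q_n)$ with a polynomial $S$, and there is one for which $S$ is a power of $z-\alpha$. By Gelfond's inequality its height is $h(S)+h(P_n,Q_n)+O(n)$. Apply Theorem 2.3 with $k=1$. ∎

### 2.3 Remark on the exceptional points

Consider $f=(z(z-1))^{1/3}$. The curve $X$ has genus one and $h_{K_X+D}(a)=h(\alpha)+O(1)$. At $\alpha=1/2$ the function is a constant multiple of $(1-4(z-\alpha)^2)^{1/3}$. Its approximants come from those of a binomial and have height $O(n)$.

So exceptional points do occur. We prove that they have bounded height, but we do not determine them. We also make no claim for algebraic functions that satisfy no Riccati equation.

## 3 Proof of Theorem 2.2

### 3.1 Preliminaries on heights

Fix a number field $K$ over which all data other than $a$ are defined. A sum $\sum_v$ runs over the places of a number field containing the data at hand, with weights equal to the local degree divided by the global degree. Each $|\cdot|_v$ extends a usual absolute value of $\mathbb Q$. We write $\|\cdot\|_v$ for the maximum norm if $v$ is finite and the Euclidean norm if $v$ is infinite.

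The symbol $O_v(1)$ denotes a quantity bounded by a constant that depends only on the place of $K$ below $v$ and is zero for almost all such places. In particular the bound does not depend on $a$.

We use the following facts, see [6, Sections 2.8 and 2.9].

* **(H1)** The height of the kernel of a matrix $H$ with $m$ independent rows is $\sum_v\log\|\wedge^mH\|_v$.
* **(H2)** Both $h(U+U')$ and $h(U\cap U')$ are at most $h(U)+h(U')$.
* **(H3)** If a linear map $M$ is injective on $U$, then $h(MU)\le h(U)+h(M)\dim U$.
* **(H4)** A nonzero subspace $U$ defined over a number field contains a nonzero vector of height at most $h(U)/\dim U+O(\log\dim U)$, plus a constant depending on the field.

Write $f=\sum_j c_j(z-\alpha)^j$ at $a$. The quantitative form of Eisenstein's theorem [4], applied to the equation of $f$ translated by $\alpha$, gives

$$h(1:c_0:\dots:c_N)\le CN(h(\alpha)+1),\qquad N\ge1.\tag{3.1}$$

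### 3.2 The local estimate

For a place $v$ and a point $b\in\mathbb P^1$, put $s_b=z-b$ if $|b|_v\le1$, and $s_b=1/z-1/b$ otherwise. This coordinate vanishes at $b$. It is an isometry of the chordal metric if $v$ is finite, and uniformly bi-Lipschitz if $v$ is infinite.

Put $\delta_v(N)=\min_{1\le j\le N}|j|_v$. Chebyshev's estimate gives

$$\sum_v\log\delta_v(N)=-\log\operatorname{lcm}(1,\dots,N)\ge-2N.\tag{3.2}$$

Let $k_0$ be the degree of the least effective divisor on $\mathbb P^1$ that bounds the poles of the three forms $r_i\,dz$.

**Proposition 3.1.** *For every place $v$ there is $\rho_v\in\overline{K_v}$ with $0<|\rho_v|_v\le1$ such that the following hold in the coordinate $s=s_\alpha/\rho_v$.*

*(a) We have $\sum_v\log|1/\rho_v|_v=h_{e_1p_1+\dots+e_rp_r}(a)+O(1)$.*

*(b) The expansion of $f$ at $a$ is the sum of a rational function of $s$ and a power series that is bounded on $|s|_v<1$. For almost all $v$ we have $\rho_v=1$ and the expansion has $v$-integral coefficients.*

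*(c) There are $\ell_v=O_v(1)$ and $\kappa_v>0$, with $\kappa_v=1$ for almost all $v$, with the following property for all $m\ge m_0$. Let $P,Q$ be polynomials in $s$ of degree less than $m$, and let $T$ be the part of $Qf-P$ of degree less than $2m+k_0$. Then*

$$\|T\|_v\ge\kappa_v\,e^{-\ell_vm}\,\delta_v(Cm)\,\|Q\|_v.$$

*The numbers $\kappa_v$ and the finite sets of excluded places may depend on $a$, but not on $m$. The integer $m_0$ is independent of $a$ and $v$.*

We postpone the proof to Section 5.

### 3.3 The Hankel matrix

Put $m=n-k$ and $x=1/(z-\alpha)$, and let

$$H=(c_{i+j+1})_{0\le i<m,\ 0\le j<n}.$$

Its kernel $L$ consists of the polynomials $Q(x)$ of degree less than $n$ for which $Qf=P+O(x^{-m-1})$ with a polynomial $P$. The map $Q\mapsto(z-\alpha)^{n-1}(P,Q)$ identifies $L$ with $V(n,2n-k)$. By (3.1), this map and its inverse are given by matrices of height $O(n(h(\alpha)+1))$. By (H3) it suffices to prove the theorem for $L$.

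Fix $v$ and put $u=1/s$. Then $x=x_v+\theta_vu$, where

$$|x_v|_v\le1,\qquad \log|\theta_v|_v=\log|1/\rho_v|_v-2\log^+|\alpha|_v.$$

Indeed, $x=1/s_\alpha$ if $|\alpha|_v\le1$, and $x=-1/\alpha-1/(\alpha^2s_\alpha)$ otherwise. Since $K_X+D$ is linearly equivalent to $\sum e_ip_i-2z^*\infty$, Proposition 3.1(a) gives

$$\sum_v\log|\theta_v|_v=h_{K_X+D}(a)+O(1),\qquad \sum_v\big|\log|\theta_v|_v\big|=O(h(\alpha)+1).\tag{3.3}$$

Write $f=\sum f_js^j$, and let $H_v=(f_{i+j+1})$, of the same size as $H$.

**Lemma 3.2.** *For $n\ge n_0(a)$ the matrices $H_v$ have rank $m$, and*

$$\sum_v\log\|\wedge^mH_v\|_v=O(n^2).$$

*Proof.* The norm of $\wedge^mH_v$ is the product of the $m$ singular values of $H_v$. At a finite place these are the absolute values of the elementary divisors.

Let $Q=\sum_{i<m}q_iu^i$, and let $P$ be the polynomial part of $Qf$ with respect to $u$. Then $s^{m-1}P$ and $s^{m-1}Q$ are polynomials in $s$ of degree less than $m$, and

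$$s^{m-1}(Qf-P)=\sum_{j\ge0}\Big(\sum_iq_if_{i+j+1}\Big)s^{m+j}.$$

Since $m+n\ge2m+k_0$, Proposition 3.1(c) shows that every singular value is at least $\kappa_ve^{-\ell_vm}\delta_v(Cm)$. By (3.2), the sum in the lemma is at least $-Cm^2-O_a(m)$.

For the upper bound we use Proposition 3.1(b). For almost all $v$ the singular values are at most $1$. For each of the other places, $H_v$ is the sum of a matrix of bounded operator norm and a matrix of bounded rank whose entries have size $e^{O_a(n)}$. Hence the sum is at most $O_a(n)$. ∎

*Proof of Theorem 2.2.* The matrix $H$ represents the bilinear form that sends $(Q_1,Q_2)$ to the coefficient of $x^{-1}$ in $Q_1Q_2f$. The matrix $\theta_vH_v$ represents the same form in the basis of powers of $u$. Thus

$$H=\theta_v\,M_mH_vM_n^{\mathsf T},$$

where $M_n$ expresses $1,x,\dots,x^{n-1}$ in powers of $u$. In particular $H$ has rank $m$, and $\dim L=k$.

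The matrix $M_n$ is triangular with determinant $\theta_v^{n(n-1)/2}$. The operator norms of $M_n$ and $M_n^{-1}$ are at most $e^{n\omega_v}$, where $\omega_v=\big|\log|\theta_v|_v\big|+O_v(1)$. By the identity for complementary minors,

$$\|\wedge^mM_n^{\pm1}\|_v\le|\det M_n|_v^{\pm1}\,\|M_n^{\mp1}\|_v^{k}.$$

It follows that

$$\log\|\wedge^mH\|_v=\Big(\tfrac{m(m+1)}2+\tfrac{n(n-1)}2\Big)\log|\theta_v|_v+\log\|\wedge^mH_v\|_v+O(kn\,\omega_v).$$

The factor in front of $\log|\theta_v|_v$ is $n^2+O(kn)$. We sum over $v$ and use (H1), (3.3) and Lemma 3.2. This gives (2.2). ∎

## 4 Proof of Theorem 2.3

### 4.1 The Wronskian and the linear system

For $y=(P,Q)$ we put $R=Qf-P$ and

$$W(P,Q)=P'Q-PQ'-r_0Q^2-r_1PQ-r_2P^2.$$

From (2.1) we find

$$W=RQ'-R'Q+R\big(r_1Q+r_2(Qf+P)\big).\tag{4.1}$$

Let $A$ be the monic least common denominator of $r_0,r_1,r_2$. By the definition of $k_0$, the polynomials $Ar_i$ have degree at most $k_0-2$. Therefore

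$$\deg(AW)\le2n+k_0-4\qquad\text{if }\deg P,\deg Q<n.\tag{4.2}$$

Let $\tilde f\ne f$ be a conjugate of $f$. It also solves (2.1). If $d\ge3$, take a third conjugate $\hat f$ and put $\phi=(\tilde f-\hat f)/(f-\hat f)$. If $d=2$, put $\phi=1$. In both cases $\phi'/\phi=-r_2(f-\tilde f)$. With $\tilde R=Q\tilde f-P$, a direct calculation gives

$$\Big(\frac{\phi R}{\tilde R}\Big)'=\frac{\phi\,(f-\tilde f)\,W}{\tilde R^2}.\tag{4.3}$$

Now define

$$\nabla(P,Q)=\big(P'-\tfrac12r_1P-r_0Q,\ \ Q'+\tfrac12r_1Q+r_2P\big),$$

and write $y\wedge\hat y$ for the determinant of two pairs. Then $W=\nabla y\wedge y$, and the remainder of the pair $\nabla y$ is

$$R'-(\tfrac12r_1+r_2f)R.\tag{4.4}$$

The equation $\nabla y=0$ has the solution $(\phi/(f-\tilde f))^{1/2}(f,1)$, and a similar one with $f$ and $\tilde f$ interchanged. So it has a fundamental matrix $Z$ with algebraic entries.

**Lemma 4.1.** *If $y\in V(n,\mu)$ is nonzero and $\mu\ge n$, then $W\ne0$ and $\mu<2n+k_0$. Consequently $\dim V(n,\mu)\le2n+k_0-\mu$ for $\mu\le2n$.*

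*Proof.* Suppose that $W=0$. Write $y=Sy^0$, where $S$ is a polynomial and the entries of $y^0$ are coprime. Then $\nabla y^0$ is a multiple of $y^0$, with a factor that is regular at $\alpha$. By (4.4), the nonzero remainder of $y^0$ solves a first order linear equation that is regular at $a$, so it does not vanish at $a$. Hence $\operatorname{ord}_aR\le\deg S<n$, a contradiction.

The bound for $\mu$ now follows from (4.1) and (4.2). Thus $V(n,2n+k_0)=0$. The bound for the dimension follows because each further order of vanishing is one linear condition. ∎

**Lemma 4.2.** *Let $y\in V(n,\mu)$ and $0\le j\le n$. Then $y_j=A^j\nabla^jy/j!$ belongs to $V(n+Cj,\mu-j)$. If $y_j\ne0$, then $h(y_j)\le h(y)+Cn$.*

*Proof.* We have $\nabla^jy=Z(Z^{-1}y)^{(j)}$, so that

$$\frac{\nabla^jy}{j!}=\sum_{i=0}^j\frac{\Gamma_i}{i!}\,\frac{y^{(j-i)}}{(j-i)!},\qquad\Gamma_i=Z(Z^{-1})^{(i)}.$$

The matrix $A^i\Gamma_i$ is polynomial of degree $O(i)$. The order of the remainder is controlled by (4.4).

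Since $Z$ is algebraic, the coefficients of the matrices $A^i\Gamma_i/i!$ with $i\le j$ have joint height $O(j+1)$. This is Galochkin's condition, see [1, 8]. It follows from Cauchy's estimate for $Z^{-1}$ on generic discs, whose radius is $1$ for almost all $v$. The divided derivatives of $y$ cost a further $O(n)$. ∎

### 4.2 From one approximation to the whole space

**Lemma 4.3.** *Let $1\le k\le cn$, and let $y\in V(n,2n-k)$ be nonzero. Then*

$$h\big(V(n,2n-2k-k_0)\big)\le Ck\big(h(y)+n(h(\alpha)+1)\big).$$

*Proof.* Put $J=k+k_0$ and $\mu=2n-k-J$. By Lemma 4.2, the pairs $y_0,\dots,y_J$ belong to $V(n+Ck,\mu)$. The determinant of two pairs whose remainders have order at least $\mu$ is divisible by $(z-\alpha)^\mu$. Hence

$$y_i\wedge y_j=(z-\alpha)^\mu w_{ij},\qquad\deg w_{ij}=O(k).$$

By Lemma 4.1 we have $w_{01}\ne0$. Let $\Pi$ be the monic greatest common divisor of the $w_{ij}$.

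We claim that the zeros of $\Pi$ lie in $B\cup\{\alpha\}$. Let $z_0$ be any other finite point. By (4.1) and (4.2), the order of $W$ at $z_0$ is less than $J-1$. Near $z_0$ the matrix $Z$ is holomorphic and invertible, and $W$ is a unit times the Wronskian of the two entries of $Z^{-1}y$. The span of these entries has a basis with vanishing orders $i<j$, and the Wronskian has order $i+j-1$. Thus $j\le J$. The derivatives of $Z^{-1}y$ of orders $i$ and $j$ are independent at $z_0$, so $w_{ij}(z_0)\ne0$. This proves the claim.

Write $\Pi=\sum b_{ij}w_{ij}$ with $\deg b_{ij}=O(k)$. For $\hat y\in V(n,\mu)$ we have

$$(y_i\wedge y_j)\,\hat y=(\hat y\wedge y_j)\,y_i-(\hat y\wedge y_i)\,y_j.$$

After division by $(z-\alpha)^\mu$, the coefficients on the right are polynomials of degree $O(k)$. It follows that

$$\Pi\cdot V(n,\mu)\subset U:=\operatorname{span}\{z^ly_j:\ 0\le j\le J,\ 0\le l\le Ck\}.$$

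Since $U\subset V(n+Ck,\mu)$, Lemma 4.1 gives $\dim U=O(k)$. We choose a basis among the generators and obtain from Lemma 4.2 and (H2) that

$$h(U)\le Ck(h(y)+n).$$

Inside $U$, the subspace $\Pi\cdot V(n,\mu)$ is cut out by three requirements:

1. both entries are divisible by $\Pi$;
2. both entries have degree less than $n+\deg\Pi$;
3. the remainder has order at least $\mu+\operatorname{ord}_\alpha\Pi$.

These are $O(k)$ linear conditions. By the claim and (3.1), each has height $O(n(h(\alpha)+1))$. Division by $\Pi$ is given by a matrix whose entries are coefficients of the expansion of $1/\Pi$ at infinity, and this matrix also has height $O(n(h(\alpha)+1))$. The lemma follows from (H2) and (H3). ∎

### 4.3 Proof of Theorem 2.3

The divisor $K_X+D$ has positive degree. Hence $h_{K_X+D}(a)\ge c\,h(\alpha)-C$. If $h(\alpha)$ is large and $k/n$ is small, Theorem 2.2 gives

$$h\big(V(n,2n-2k-k_0)\big)\ge c\,h(\alpha)\,n^2.$$

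By Lemma 4.3, every nonzero $y\in V(n,2n-k)$ satisfies

$$h(y)\ge c\,h(\alpha)\,\frac{n^2}{k}-C\,h(\alpha)\,n.$$

The last term is absorbed when $k/n$ is small enough. This proves (a).

The space $V(n,2n-k)$ has dimension at least $k$. By (3.1) it is defined by $2n-k$ linear forms of height $O(n\,h(\alpha))$. Part (b) follows from (H2) and (H4). ∎

## 5 Proof of Proposition 3.1

### 5.1 Choice of the discs

Let $Y\to\mathbb P^1$ be the Galois closure of $z:X\to\mathbb P^1$, with group $G$, and fix a point $\tilde a\in Y$ above $a$. We may enlarge $B$ and $K$.

For each $v$, choose $c_v\in(0,1]$ so small that the discs $D_b=\{|s_b|_v<c_v\}$, for $b\in B$, are disjoint and have the following property. The inverse image of $D_b$ in $Y$ is a disjoint union of discs $\Delta_y$, one for each $y$ above $b$, and $\Delta_y$ has a coordinate $\tau$ with $\tau^e=s_b$. Here $e$ is the ramification index at $y$, and the stabilizer of $y$ acts by rotations of $\tau$. Such a choice is possible because Puiseux expansions converge.

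If $v$ is finite, Hensel's lemma also gives $c'_v\in(0,1]$ such that the covering splits over every chordal disc of radius $c'_v$ whose centre lies outside the discs $D_b$.

For almost all $v$ the covering has good tame reduction and the points of $B$ remain distinct. We then take $c_v=c'_v=1$.

We distinguish two cases.

* **Case 2.** The point $\tilde a$ lies in a disc $\Delta_y$ with $y$ above one of the points $p_i$. If $v$ is infinite we also require $|\tau(\tilde a)|_v<\frac18c_v^{1/e}$.
* **Case 1.** All other situations.

In Case 2 the stabilizer of $y$ does not fix $f$, since $p_i$ is ramified. We choose an element $\sigma$ of the stabilizer with $f\circ\sigma\ne f$. In Case 1 we choose any $\sigma\in G$ with $f\circ\sigma\ne f$.

For finite $v$ we define $\rho_v$ as follows.

* In Case 1, if $\alpha$ lies in no disc $D_b$, take $|\rho_v|_v=c'_v$.
* In Case 1, if $\tilde a\in\Delta_y$, take $|\rho_v|_v=c_v$. Here $y$ lies above an unramified point of $X$, so $f$ is invariant under the rotations of $\Delta_y$.
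* In Case 2, take $|\rho_v|_v=c''_v|s_b(\alpha)|_v$. Here $c''_v\in(0,1]$ is such that $(1+t)^{1/e}$ converges for $|t|_v<c''_v$, for all indices $e$ that occur. It equals $1$ for almost all $v$.

For infinite $v$ we take $\rho_v=c$ in Case 1 and $\rho_v=c\,s_b(\alpha)$ in Case 2. The constant $c$ is so small that $z:X\to\mathbb P^1$ has a local inverse through $a$ on $|s|_v<2$. It can be chosen independently of $a$, by compactness in Case 1 and by the equation $\tau^e=s_b$ in Case 2.

Let $\Delta$ be the component of $\{|s|_v<1\}\subset Y$ that contains $\tilde a$. In every case $f$ is a meromorphic function of $s$ on $\Delta$. If $v$ is finite then $\Delta$ is an open disc.

*Proof of Proposition 3.1(a) and (b).* Let $\lambda_{p,v}$ be local Weil functions for the points $p$ of $X$. For $b\in B$, functoriality gives

$$\sum_{z(p)=b}e_p\,\lambda_{p,v}(a)=\log^+|1/s_b(\alpha)|_v+O_v(1).$$

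Moreover $\lambda_{p,v}(a)=O_v(1)$, unless $\tilde a$ lies in a disc $\Delta_y$ with $y$ above $p$. In both cases it follows that

$$\log|1/\rho_v|_v=\sum_ie_i\lambda_{p_i,v}(a)+O_v(1).$$

Summation over $v$ gives (a).

Part (b) follows by subtracting the finitely many principal parts of $f$. For almost all $v$, the disc $\Delta$ is a residue disc of $Y$ on which $f$ has no poles and is bounded by $1$. We take $\rho_v=1$ at these places. ∎

### 5.2 A multiplicative norm

The next lemma allows us to treat all places together. The degree of a function on $Y$ is its number of poles.

**Lemma 5.1.** *There are $\ell_v=O_v(1)$ and a multiplicative function $|\cdot|$ on $\overline{K_v}(Y)$, positive on nonzero elements and extending $|\cdot|_v$, with the following properties. Let $N\ge1$ and $\Lambda=e^{\ell_vN}$, and let $g,g_1,g_2,\Phi$ have degree at most $N$.*

*(a) We have $|g_1+g_2|\le\Lambda\max(|g_1|,|g_2|)$ and $\Lambda^{-1}|g|\le|g\circ\sigma|\le\Lambda|g|$.*

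*(b) There is a constant $\gamma$ such that $|g-\gamma|\le\Lambda\,\delta_v(N)^{-1}\,|dg/ds|$.*

*(c) Let $F$ be a polynomial in $s$ of degree less than $\mu\le N$. Then $|F|\le\Lambda\|F\|_v$. If $\Phi$ has no poles where $s$ is finite and $(\Phi-F)/s^\mu$ is holomorphic on $\Delta$, then $\|F\|_v\le\Lambda|\Phi|$.*

*For almost all $v$, the function $|\cdot|$ is the unique extension of the Gauss norm in $z$.*

*Proof for finite $v$.* Choose a coordinate $t$ that identifies $\Delta$ with the open unit disc. A function $g$ has a Laurent expansion $\sum g_jt^j$ on a thin annulus at the boundary. Put $|g|=\max_j|g_j|_v$. This is the absolute value attached to the boundary point $\eta$ of $\Delta$ in the Berkovich analytification of $Y$. The least index at which the maximum is attained equals the number of zeros minus the number of poles of $g$ in $\Delta$.

The first inequality in (a) is the ultrametric inequality. For the second we use the slope formula [3]. It says that $\log|g|$ is piecewise affine on the Berkovich curve, with integer slopes, and harmonic away from the zeros and poles. Its slopes are therefore at most $N$ in absolute value. So it suffices to show that the distance from $\eta$ to $\sigma\eta$ is $O_v(1)$.

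In Case 1, the point $z(\eta)$ has distance $\log|1/\rho_v|_v=O_v(1)$ from the Gauss point. A finite map does not decrease the length of a path that it maps injectively. Lifting the path to the Gauss point shows that $\eta$ and $\sigma\eta$ are within $O_v(1)$ of the fibre above it. This fibre is a fixed finite set, and it is a single point for almost all $v$.

In Case 2, both points are boundaries of discs in $\{|\tau|_v\le|\tau(\tilde a)|_v\}$ of radius at least $c''_v|\tau(\tilde a)|_v$. Their distance is at most $2\log(1/c''_v)$. This proves (a).

For (b) we may assume that $g$ is not constant, and we take $\gamma=g_0$. The least dominant index $j$ of $g-g_0$ is nonzero and lies between $-N$ and $N$. Hence

$$|dg/dt|\ge|j|_v\,|g-g_0|\ge\delta_v(N)\,|g-g_0|.$$

Since $|ds/dt|\le1$, part (b) follows.

In (c) we have $|F|=\|F\|_v$. Let $\nu$ be the degree of $s$ on $\Delta$. If $|\Phi|<|F|$, then $\Phi-F$ and $F$ have the same number of zeros in $\Delta$. But the first has at least $\nu\mu$ zeros and the second has fewer. Hence $\|F\|_v\le|\Phi|$. ∎

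*Proof for infinite $v$.* Fix a $G$-invariant smooth metric of area one on $Y(\mathbb C)$. Its Green function satisfies $\mathcal G(y,y')=\log\operatorname{dist}(y,y')+O(1)$, and

$$\log|g(y)|_v=\int_Y\log|g|_v+\sum_{y'}\operatorname{ord}_{y'}(g)\,\mathcal G(y,y').\tag{5.1}$$

In Case 1, define $\log|g|$ to be the integral in (5.1). In Case 2, put $t=\tau/\tau(\tilde a)$ and define $\log|g|$ to be the mean of $\log|g|_v$ over the circle $|t|_v=1$. In both cases $|\cdot|$ is multiplicative and invariant under $\sigma$.

In Case 2, formula (5.1) shows that on $|t|_v\le2$,

$$\log|g(t)|_v=\log|g|+\sum_i\pm\big(\log|t-t_i|_v-\log^+|t_i|_v\big)+O(N),$$

with at most $2N$ terms. We apply Cartan's lemma [11, Chapter I] to this formula in Case 2, and to (5.1) in Case 1. For any fixed $\epsilon>0$ it gives

$$C^{-N}|g|\le|g(y)|_v\le C^N|g|\tag{5.2}$$

outside a family of discs whose radii have sum at most $\epsilon$. Lengths are measured on $Y$ in Case 1, and in the coordinate $t$ on $|t|_v\le2$ in Case 2. The constant does not depend on $a$.

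With these lengths, and with $c$ small in the definition of $\rho_v$, the set $\Delta$ lies in the inner half of a coordinate disc $\Delta'$ of fixed size. The function $s$ and its derivative are uniformly bounded on $\Delta'$, and $\Delta$ contains a disc of fixed size. We choose $\epsilon$ small compared with these sizes.

For (a), evaluate at a point where (5.2) holds for $g_1$, $g_2$ and $g_1+g_2$.

For (b), note that $dg/ds$ has degree $O(N)$. Choose a circle in $\Delta'$, surrounding $\Delta$, on which (5.2) holds for $dg/ds$. Let $\gamma$ be a value of $g$ on this circle. Integration gives $|g-\gamma|_v\le C^N|dg/ds|$ on the circle. The circle contains a point where (5.2) holds for $g-\gamma$, and (b) follows.

The first inequality in (c) follows by evaluation at a suitable point of $\Delta$. For the second, choose a circle surrounding $\Delta$ on which (5.2) holds for $\Phi$. By the maximum principle, $\Phi$ is bounded by $C^N|\Phi|$ on $\Delta$. Its average over the fibres of $s:\Delta\to\{|s|_v<1\}$ is a holomorphic function of $s$ that is congruent to $F$ modulo $s^\mu$. Cauchy's estimate completes the proof. ∎

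### 5.3 Proof of Proposition 3.1(c)

In this subsection we write (2.1) in the coordinate $s$, and we form $W$ and $A$ accordingly. The number $k_0$ does not depend on the coordinate, so (4.1), (4.2) and (4.3) remain valid. We take $\tilde f=f\circ\sigma$.

Choose a polynomial $\Theta(s)$, of degree bounded independently of $a$ and $v$, whose product with each of the functions

$$f,\qquad\frac{g_1g_2}{f-\tilde f}\quad\big(g_1\in\{1,\phi\},\ g_2\in\{1,f,\tilde f\}\big)$$

has no poles where $s$ is finite.

For almost all $v$ we have $s=z-\alpha$, and we use fixed polynomials in $z$ for $A$ and $\Theta$. For almost all $v$ the functions $f,\tilde f,f-\tilde f,\phi,A,\Theta$ then have norm $1$, and the polynomials $Ar_i$ have norm at most $1$.

All functions that occur below have degree at most $N=Cm$. We write $\xi\lesssim\xi'$ to mean

$$\xi\le\kappa^{-1}e^{C\ell_vm}\,\xi'.$$

Here $\kappa>0$ is independent of $m,P,Q$, and it equals $1$ for almost all $v$. At infinite places we take $\ell_v>0$, so that powers of $m$ are absorbed.

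Put $\mu=2m+k_0$, $\delta=\delta_v(N)$ and $\varepsilon=\|T\|_v$. We normalize $\|Q\|_v=1$, and we may assume $\varepsilon\le1$. We have to prove that $\delta\lesssim\varepsilon$.

By Lemma 5.1(c), the norms $|\cdot|$ and $\|\cdot\|_v$ are comparable on polynomials in $s$. Since $f$ is a function of $s$ on $\Delta$, the function $R-T$ vanishes to order at least $\mu$ at every point of $\Delta$ above $s=0$.

**First step: the size of the remainders.** Apply Lemma 5.1(c) to $F=\Theta P$ and $\Phi=\Theta(Qf-T)$. This is allowed for $m\ge m_0$, because then $\deg F<\mu$. We obtain $|P|\lesssim1$, and hence $|R|,|\tilde R|\lesssim1$.

On the other hand $\tilde R=R\circ\sigma$ and $R-\tilde R=Q(f-\tilde f)$. By Lemma 5.1(a), the norms of $R$ and $\tilde R$ are comparable, and the larger one is $\gtrsim1$. Thus

$$1\lesssim|R|\lesssim1,\qquad1\lesssim|\tilde R|\lesssim1.\tag{5.3}$$

**Second step: the Wronskian is small.** The pair $(P+T,Q)$ has remainder $R-T$. By (4.1), the polynomial $AW(P+T,Q)$ is divisible by $s^{\mu-1}$. By (4.2), the polynomial $AW(P,Q)$ has degree less than $\mu-1$. These two polynomials have no monomial in common, so that

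$$\|AW(P,Q)\|_v\le\|AW(P+T,Q)-AW(P,Q)\|_v\lesssim\varepsilon.$$

The last inequality holds because every term of the difference contains $T$ or $dT/ds$. Hence $|W(P,Q)|\lesssim\varepsilon$.

**Third step: a first integral is nearly constant.** Put $\psi=\phi R/\tilde R$. By (4.3) and (5.3) we have $|d\psi/ds|\lesssim\varepsilon$. Lemma 5.1(b) gives a constant $\gamma$ with $|\psi-\gamma|\lesssim\varepsilon/\delta$. Since $|\psi|\lesssim1$, we obtain

$$|\phi R-\gamma\tilde R|\lesssim\varepsilon/\delta,\qquad|\gamma|_v\lesssim1/\delta.\tag{5.4}$$

**Fourth step: the constant is small.** We have the identity

$$\phi R-\gamma\tilde R=(\phi-\gamma)R+\gamma Q(f-\tilde f).$$

Put

$$F=\gamma\,\Theta Q,\qquad\Phi=\frac{\Theta}{f-\tilde f}\Big(\phi R-\gamma\tilde R-(\phi-\gamma)T\Big).$$

By the choice of $\Theta$, the function $\Phi$ has no poles where $s$ is finite. The identity shows that

$$\Phi-F=\frac{\Theta(\phi-\gamma)}{f-\tilde f}\,(R-T),$$

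which is divisible by $s^\mu$ on $\Delta$. By (5.4) we have $|\Phi|\lesssim\varepsilon/\delta$. Lemma 5.1(c) now gives $|\gamma|_v\lesssim\varepsilon/\delta$.

Combining this with (5.3) and (5.4), we find

$$1\lesssim|\phi R|\lesssim\max\big(|\phi R-\gamma\tilde R|,\ |\gamma\tilde R|\big)\lesssim\varepsilon/\delta.$$

This is the estimate in Proposition 3.1(c), after $\ell_v$ is multiplied by a constant. The proposition is proved, and with it Theorems 2.2 and 2.3. ∎
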